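\documentclass{elsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}

\begin{document}
\begin{frontmatter}
\title{Existence and Global Optimality of Equi-Distance Tight Fusion Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the choice of $N$ subspaces of dimension $m$ in $\RR^M$ that best protects a random vector against noise and subspace erasures. Equi-distance tight fusion frames are known to be optimal among tight fusion frames, provided they exist. We first show that they are optimal among all families of subspaces, and are the only optimizers. We then prove that, for an absolute constant $C$, they exist whenever $N\ge5$, $C(\log N)^{3/2}\le m\le M/2$, and $2M/m\le N\le mM/C$. No arithmetic condition is involved. The upper limit on $N$ has the order predicted by parameter counting, and this order cannot be improved when $m$ is proportional to $M$. Throughout the range we thus obtain the exact minimax mean-squared error and solve the Grassmannian packing problem.
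\end{abstract}
\end{frontmatter}

\section{Introduction}

A \emph{fusion frame} \cite{CK04} for $\RR^M$ is a family of subspaces $\{\cW_i\}_{i=1}^N$ whose orthogonal projections $P_i$ have an invertible sum $S$. It is \emph{tight} if $S=AI$. If every subspace has dimension $m$, then $A=Nm/M$, and the \emph{chordal distance} is given by $d_c^2(i,j)=m-\tr(P_iP_j)$. The \emph{simplex bound} \cite{CHS96} reads
\begin{equation}\label{simplex}
\min_{i\ne j}d_c^2(i,j)\le\frac{m(M-m)}{M}\,\frac{N}{N-1}.
\end{equation}
Equality holds exactly for tight fusion frames with all distances equal. These are called \emph{equi-distance}, or equichordal, tight fusion frames. We abbreviate this to ECTFF$(M,N,m)$, and all our subspaces are real.

In distributed sensing and packet encoding, each projection is measured or sent separately and may be lost. Bodmann \cite{Bod07} studied such erasures for deterministic signals. For random signals, Kutyniok, Pezeshki, Calderbank and Liu \cite{KPCL09} proved that ECTFFs minimize the mean-squared error (MSE) of the linear minimum MSE (LMMSE) filter under two or more erasures. Their theorem has two restrictions. It compares only tight fusion frames, and it identifies an optimizer only if an ECTFF with the given parameters exists.

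The second restriction is the serious one. Existence is completely understood for tight fusion frames \cite{CFMWZ11}, but not for ECTFFs. The known constructions use finite groups \cite{CHRSS99,Cre,FIJM}, difference sets and families \cite{King,FMW}, or conference matrices \cite{FI}, and they give special parameters; see \cite{FMW} for a survey. Fickus, Mayo and Watson \cite{FMW} organized the problem by the quantity
\[
\Delta=Nm(M-m)-M^2,
\]
which is unchanged by Naimark and spatial complements. They settled the case $\Delta\le0$, which includes all $N\le4$. They also reduced the case $\Delta>0$ to \emph{minimal} triples, those with $m\le M/2$ and $N\ge2M/m$. Cohn, Kumar and Minton \cite{CKM16} observed that ECTFFs tend to exist when the parameter count $\Delta-N(N-3)/2+1$ is positive, which allows $N$ up to roughly $2m(M-m)$. They proved many cases with $M\le8$ by a computer-assisted Newton--Kantorovich argument. We know of no earlier theorem that covers all parameters in a range of this order.

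In this paper we remove the first restriction completely. We remove the second whenever
\begin{equation}\label{range}
N\ge5,\qquad C(\log N)^{3/2}\le m\le\frac M2,\qquad\frac{2M}{m}\le N\le\frac{mM}{C},
\end{equation}
where $C$ is an absolute constant (Theorem \ref{main}). The conditions $m\le M/2$ and $N\ge2M/m$ are just minimality. As a consequence, for each $N\ge5$, all but finitely many minimal triples admit an ECTFF. We do not reach the sharp constant suggested by the parameter count, and we do not treat smaller $m$.

There are two constructions. For fixed $N$ we make $S_N$ permute the subspaces, and obtain tightness from a stability property. For growing $N$ we follow a Newton flow from a random starting point. The flow remains a Lipschitz function of that point, so its state is concentrated, and symmetry determines the means. This keeps the Jacobian well conditioned until an exact solution is reached.

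Section \ref{sec:mse} derives the bound on the MSE. Section \ref{sec:fixed} treats fixed $N$. Section \ref{sec:tools} collects probabilistic tools, which Section \ref{sec:flow} applies to growing $N$. Section \ref{sec:main} combines the results, and Section \ref{sec:concl} lists what remains open. We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean or Frobenius norm, and we put $\alpha=m/M$ and $A=N\alpha$.

\section{Robustness to Subspace Erasures without Tightness}\label{sec:mse}

We use the model of \cite{KPCL09}. A zero-mean vector $x$ with covariance $\sigma_x^2I$ is observed through $z_i=P_ix+\mathbf n_i$. The noise vectors have mean zero and covariance $\sigma_n^2I$, and are uncorrelated with $x$ and with each other. Put $\nu=\sigma_n^2/\sigma_x^2>0$. We assume only that $\dim\cW_i\le m$ and $A\ge1$.

The LMMSE estimate is $\sum_iD_iz_i$ with $D_i=(S+\nu I)^{-1}P_i$. If the measurements in a set $\mathbb S$ are replaced by zero, its error is
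\[
MSE(\mathbb S)=\sigma_x^2\Big(\Big|I-\sum_{i\notin\mathbb S}D_i\Big|^2+\nu\sum_{i\notin\mathbb S}|D_i|^2\Big).
\]
Fix $1\le k\le N-2$, and put $p=(N-k)/N$ and $q=p(N-k-1)/(N-1)>0$. Since $\sum_i|D_i|^2=\tr S(S+\nu I)^{-2}$, the average of $MSE(\mathbb S)$ over all $k$-element sets is $\sigma_x^2\tr\psi(S)$, where
\[
\psi(s)=1-\frac{2ps}{s+\nu}+\frac{qs^2+(p-q+\nu p)s}{(s+\nu)^2}.
\]
In the variable $y=\nu/(s+\nu)\in(0,1]$ we have $\psi=1-2p+q+by-cy^2$, with $c=(p-q)(1+1/\nu)$ and $b=c+2p-q$. Let $y_0=\nu/(A+\nu)$. As $A\ge1$, we have $2cy_0\le2(p-q)$, and hence $b-2cy_0\ge c+q$. It follows that $\psi'(A)<0$ and
\[
\psi(s)-\psi(A)-\psi'(A)(s-A)=(y-y_0)^2\Big(\frac{b-2cy_0}{y}-c\Big)\ge q(y-y_0)^2.
\]
Sum over the eigenvalues of $S$ and use $\tr S\le MA$. The average error is then at least $\mathcal E_k=\sigma_x^2M\psi(A)$. Equality holds if and only if $S=AI$, which forces $\dim\cW_i=m$.

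When $S=AI$, the formula for the error becomes
\[
\frac{MSE(\mathbb S)}{\sigma_x^2}=\frac{M\nu}{A+\nu}+\frac{(1+\nu)km+\sum_{i\ne j\in\mathbb S}\tr(P_iP_j)}{(A+\nu)^2}.
\]
The average of $\tr(P_iP_j)$ over $i\ne j$ is $m(A-1)/(N-1)$, so
\begin{equation}\label{Ek}
\mathcal E_k=\sigma_x^2\Big[\frac{M\nu}{A+\nu}+\frac{km}{(A+\nu)^2}\Big(1+\nu+\frac{(k-1)(A-1)}{N-1}\Big)\Big].
\end{equation}
Suppose that $k\ge2$ and that the error does not depend on $\mathbb S$. Fix $i\ne i'$. The $N-2$ numbers $\tr(P_iP_j)-\tr(P_{i'}P_j)$, $j\ne i,i'$, have zero sum over every $(k-1)$-element set. Since $1\le k-1<N-2$, they all vanish, so all distances are equal. This proves the first result.

\begin{theorem}\label{thm:mse}
Let $Nm\ge M$ and $2\le k\le N-2$. Every family of $N$ subspaces of $\RR^M$ of dimension at most $m$ satisfies $\max_{\#\mathbb S=k}MSE(\mathbb S)\ge\mathcal E_k$. Equality holds if and only if the family is an ECTFF$(M,N,m)$.
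\end{theorem}

\section{Construction for a Fixed Number of Subspaces}\label{sec:fixed}

Fix $N\ge5$, and let $\alpha\le1/2$, $A\ge2$, and $M$ be large. Constants in this section depend only on $N$. We seek an orthogonal action of $S_N$ on $\RR^M$ and an $S_{N-1}$-invariant subspace $\cW$ whose $N$ translates are tight. By double transitivity they are then equi-distance, as in \cite{Cre,FIJM}. The dimension count below follows Kac and Schofield \cite{Kac,Sch}. The passage from stability to tightness follows the ideas of \cite{AKing,Barthe}.

\subsection{Choice of the Representation}

Index the irreducible representations of $S_N$ by $a$ and those of $S_{N-1}$ by $b$. They are all realizable over $\RR$; let $d_a,d_b$ be their degrees. Write $a\sim b$ if $b$ occurs in the restriction of $a$. By the branching rule, multiplicities are at most one, the graph so defined is connected, and
\[
\sum_{b\sim a}d_b=d_a,\qquad\sum_{a\sim b}d_a=Nd_b.
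\]
Put $\bar n_a=Md_a/N!$ and $\bar n_b=md_b/(N-1)!$. These numbers are of order $M$, and
\begin{equation}\label{branch}
\sum_{b\sim a}\bar n_b=A\bar n_a,\qquad\sum_{a\sim b}\bar n_a=\bar n_b/\alpha.
\end{equation}
Round them down and assign the remainders to the trivial representations. This gives integers $n_a=\bar n_a+O(1)$ and $n_b=\bar n_b+O(1)$ with $\sum n_ad_a=M$ and $\sum n_bd_b=m$.

Let $S_N$ act on $\RR^M$ with multiplicities $n_a$. Then $b$ occurs $n_b'=\sum_{a\sim b}n_a\ge n_b$ times. The $S_{N-1}$-invariant subspaces $\cW$ with multiplicities $n_b$ form the product of the Grassmannians $G(n_b,n_b')$.

\subsection{Stability of a Generic Subspace}

We claim that a generic such $\cW$ satisfies
\begin{equation}\label{stable}
\dim(\cU\cap\cW)<\alpha\dim\cU
\end{equation}
for every $S_N$-invariant subspace $\cU\ne0,\RR^M$.

Let $u_a$ and $u_b$ be the multiplicities in $\cU$ and in $\cU\cap\cW$, and put $u_b'=\sum_{a\sim b}u_a$. The subspaces $\cU$ with given $u_a$ form a manifold of dimension $\sum_au_a(n_a-u_a)$. For fixed $\cU$, prescribing the $u_b$ has codimension $\sum_bu_b(n_b'-n_b-u_b'+u_b)$ in the space of all $\cW$. For generic $\cW$, therefore, only multiplicities with
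\[
E:=\sum_ru_r(n_r-u_r)-\sum_{a\sim b}u_b(n_a-u_a)\ge0
\]
occur. Here $r$ runs over the indices of both kinds.

Put $x_r=u_r/n_r\in[0,1]$ and $\delta=\min\{\max_rx_r,\max_r(1-x_r)\}>0$. All $x_r(1-x_r)$ and all $|x_r-x_{r'}|$ are at most $\delta$. Insert the identity
\[
2x_b(1-x_a)=x_a(1-x_a)+x_b(1-x_b)+(x_a-x_b)^2+(x_b-x_a)
\]
into $E$, and replace $n_r$ by $\bar n_r$. By \eqref{branch}, $2E=-q-\ell+O(M\delta)$, where
\begin{align*}
q&=(A-2)\sum_a\bar n_a^2x_a(1-x_a)+(\alpha^{-1}-2)\sum_b\bar n_b^2x_b(1-x_b)
+\sum_{a\sim b}\bar n_a\bar n_b(x_a-x_b)^2,\\
\ell&=\sum_{a\sim b}\bar n_a\bar n_b(x_b-x_a)
=\frac{M}{(N-1)!}\big(\dim(\cU\cap\cW)-\alpha\dim\cU\big)+O(M\delta).
\end{align*}
The last error term uses $\sum_ad_a(n_a-\bar n_a)=\sum_bd_b(n_b-\bar n_b)=0$. Since $q\ge0$ and $E\ge0$, a failure of \eqref{stable} would give $q+|\ell|=O(M\delta)$.

However, $q+|\ell|\ge cM^2\delta$. If two of the $x_r$ differ by at least $1/4$, this follows from connectedness. Otherwise, after replacing $x$ by $1-x$ if necessary, we may assume that all $x_r\le3/4$. As $A\alpha^{-1}=N\ge5$, one of $A-2$ and $\alpha^{-1}-2$ is at least $\sqrt5-2$. Thus $x_r\le Cq/M^2$ for all indices $r$ of one kind. The definition of $\ell$ then gives $x_r\le C(q+|\ell|)/M^2$ for those of the other kind. So \eqref{stable} holds once $M$ is large.

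\subsection{From Stability to Tightness}

Let the columns of $X$ be a basis of $\cW$. Consider $\Phi(Q)=\log\det(X^TQX)$ on the positive definite matrices $Q$ of determinant one that commute with $S_N$. We show that $\Phi$ attains its minimum.

Take a sequence $Q=\sum_re^{t_r}o_ro_r^T$ leaving every compact set, where the $o_r$ are orthonormal and $t_1\ge\dots\ge t_M$. After passing to a subsequence, the $o_r$ converge, and each gap $t_r-t_{r+1}$ either is bounded or tends to infinity. At least one gap tends to infinity. For each such gap, the limit $\cU_r$ of $\operatorname{span}(o_{r+1},\dots,o_M)$ is $S_N$-invariant.

Choose greedily a set $B$ of $m$ indices for which the limiting rows $o_r^TX$ are independent. Then $\#(B\cap[1,r])=m-\dim(\cU_r\cap\cW)$ for every $r$. The Cauchy--Binet formula, summation by parts, and \eqref{stable} give
\[
\Phi(Q)\ge\sum_{r\in B}t_r-O(1)=\sum_{r<M}(t_r-t_{r+1})\big(\alpha\dim\cU_r-\dim(\cU_r\cap\cW)\big)-O(1)\to\infty.
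\]
Hence there is a minimizer $Q$. Let $P$ project onto $Q^{1/2}\cW$. At the minimum, $\tr(YP)=0$ for every traceless symmetric $Y$ commuting with $S_N$. The average of $P$ over $S_N$ is therefore $\alpha I$, and the translates of $Q^{1/2}\cW$ are tight.

\begin{theorem}\label{thm:fixed}
For each $N\ge5$ there is $M_0$ such that an ECTFF$(M,N,m)$ exists whenever $M\ge M_0$, $m\le M/2$, and $N\ge2M/m$.
\end{theorem}

\section{Concentration and Gaussian Comparison}\label{sec:tools}

In this section and the next we fix a sequence of triples such that
\begin{equation}\label{seq}
\alpha\le\tfrac12,\quad A\ge2,\quad N\to\infty,\quad\frac{m}{(\log N)^{3/2}}\to\infty,\quad\epsilon:=\sqrt{\frac{N}{mM}}\to0.
\end{equation}
We assume that either $A\to\infty$ (\emph{Case I}) or $A$ is bounded (\emph{Case II}). Constants $c,C$ may depend on the sequence, but not on the position in it. Put
\[
n=Nm,\qquad\kappa=m/\sqrt M,
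\]
so that $\kappa^2=\alpha m$ and $\epsilon^2=A/m^2$. Since $M\le Nm$, we also have $m/(\log M)^{3/2}\to\infty$.

A quantity is \emph{polynomial} if it is bounded by a fixed power of $M$. It is \emph{negligible} if it is $O(M^{-r})$ for every $r$; an example is $e^{-cm}$. We write $o_P(1)$ for a quantity tending to zero in probability.

We consider $M\times n$ matrices $X=(X_1,\dots,X_N)$ with $M\times m$ blocks, and write $P_i=X_iX_i^T$. Let $\cM$ be the manifold defined by $X_i^TX_i=I$ for all $i$ in Case I, and by $XX^T=AI$ in Case II. Let $X^0$ be uniformly distributed on $\cM$.

\subsection{Known Inequalities}

Besides standard facts on nets and Gaussian matrices \cite{DS}, we use the following. All matrices have polynomial size.

(F1) If $f$ is $\ell$-Lipschitz for the geodesic metric of $\cM$, then $\PP(|f-\EE f|\ge t)\le2e^{-cMt^2/\ell^2}$. This follows from concentration on products of special orthogonal groups \cite[Ch.~5]{Meckes}.

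(F2) If $T$ is linear and $g,g'$ are standard Gaussian vectors, then $\EE\|Tg\|_*\le\|T\|\,\EE\|g'\|_*$ for every seminorm $\|\cdot\|_*$. This is a consequence of Jensen's inequality.

(F3) Let $B=B(g)$ be a matrix depending linearly on a standard Gaussian vector. Put $\sigma_1^2=\|\EE B^TB\|$, $\sigma_2^2=\|\EE BB^T\|$, and $\sigma_3=\sup_{|g|=1}|B(g)|$. By \cite[Thm.~1.2]{BBvH},
\[
\EE\|B\|\le C\big(\sigma_1+\sigma_2+\sigma_3(\log M)^{3/2}\big).
\]

(F4) Let $G_i$ be independent $r\times r$ matrices with independent $N(0,1/r)$ entries, where $r\ge m$, and let $a_i$ be fixed matrices. By \cite{HT,Pis14},
\[
\EE\Big\|\sum_iG_i\otimes a_i\Big\|\le C\Big(\Big\|\sum_ia_ia_i^T\Big\|^{1/2}+\Big\|\sum_ia_i^Ta_i\Big\|^{1/2}\Big).
\]
If the $G_i$ are instead $M\times m$ with $N(0,1/M)$ entries, we may cut them into square blocks. The same bound then holds with the first term multiplied by $\sqrt\alpha$.

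(F5) Let $b_1,\dots,b_N\in\RR^D$, $N\le D$, be independent and centered, with $\|\langle b_i,y\rangle\|_{\psi_1}\le Cr|y|/\sqrt D$. Let $0<\delta<1$. By \cite[Thm.~3.3]{ALPT}, the inequality
\[
\Big|r^{-2}\Big|\sum_iv_ib_i\Big|^2-|v|^2\Big|\le\Big(C\sqrt{N/D}\,\log(eD/N)+\delta\Big)|v|^2
\]
holds for all $v$, except with probability $Ce^{-c\sqrt N}+2\PP(\max_i||b_i|^2/r^2-1|\ge\delta)$.

\subsection{Comparison for Regular Maps}

For a Lipschitz map $f$ from $\cM$ to a finite-dimensional normed space,
\begin{equation}\label{MP}
\EE\|f-\EE f\|\le CM^{-1/2}\,\EE\|Df(X^0)g\|,
\end{equation}
where $g$ is a standard Gaussian tangent vector. To see this, it suffices to treat smooth $f$. Realize $X_i^0$ in Case I, or $X^0/\sqrt A$ in Case II, as the polar factor of a standard Gaussian matrix $G$. Apply the Maurey--Pisier inequality $\EE\|u-\EE u\|\le\frac\pi2\EE\|Du(G)G'\|$ \cite{Pis86} to the composite map $u$. Its proof integrates along circular arcs, which almost surely avoid the rank-deficient matrices.

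The derivative of the polar factor has norm at most $C/\sigma_{\min}(G)$, and the singular values of $G$ are independent of that factor. Moreover, $\EE\max_i\sigma_{\min}(G_i)^{-1}\le C/\sqrt M$ in Case I, and $\EE\sigma_{\min}(G)^{-1}\le C/\sqrt n$ in Case II. Now (F2) gives \eqref{MP}. In Case I the same argument applies to any subset of the blocks.

Call a map $\xi$ from $\cM$ to a Euclidean space \emph{$\ell$-regular} if its supremum and its Lipschitz constant are polynomial, and $\|D\xi\|\le\ell$ outside an event of negligible probability. Apply \eqref{MP} to $f\circ\xi$ and use (F2), or apply it with the maximum norm. This gives the two parts of the next lemma.

\begin{lemma}\label{lem:MP}
The following hold up to negligible additive errors.

(a) Let $\xi$ be $\ell$-regular. Let $f$ be a polynomial map of bounded degree and polynomial coefficients into a space of matrices, normed by the operator norm or a maximum of such norms. Then, with $g$ an independent standard Gaussian vector,
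\[
\EE\|f(\xi)-\EE f(\xi)\|\le C\ell M^{-1/2}\,\EE\|Df(\xi)g\|.
\]

(b) Let $f_1,\dots,f_R$ be real and uniformly $\ell$-regular, with a common exceptional event, and let $\log R$ be polynomial. Then
\[
\EE\max_r|f_r-\EE f_r|\le C\ell\sqrt{\log(2R)/M}.
\]
\end{lemma}

\section{Construction for a Growing Number of Subspaces}\label{sec:flow}

\subsection{The Equations}

Let $\cV$ be the space of symmetric $N\times N$ matrices with zero diagonal and zero row sums. It is an irreducible $S_N$-module, and no nonzero element is fixed by the stabilizer of an index.

Let $\mathcal H$ consist of the triples $\lambda=(\omega,\Lambda,\Gamma)$, where $\omega\in\cV$, $\Lambda$ is a symmetric $M\times M$ matrix, and $\Gamma=\operatorname{diag}(\Gamma_1,\dots,\Gamma_N)$ has symmetric $m\times m$ blocks. We require $\tr\Lambda=0$ in Case I and $\tr\Gamma=0$ in Case II. Define $F(X)\in\mathcal H$ by
\[
\langle F(X),\lambda\rangle=\frac1{4\kappa}\sum_{i,j}\omega_{ij}\tr(P_iP_j)+\frac{\tr\Lambda(XX^T-AI)}{2\sqrt A}+\frac12\sum_j\tr\Gamma_j(X_j^TX_j-I).
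\]
Suppose that $F(X)=0$. Since $\tr XX^T=\sum_j\tr X_j^TX_j$, both $XX^T=AI$ and $X_j^TX_j=I$ hold. Orthogonality to $\cV$ means that $\tr(P_iP_j)=a_i+a_j$ for $i\ne j$ and some numbers $a_i$. Tightness makes the row sums equal, so the $a_i$ are equal. Thus \emph{every zero of $F$ is an ECTFF}.

Put $J=DF(X)$, and let $\Omega$ be the $n\times n$ matrix with blocks $\kappa^{-1}\omega_{ij}X_i^TX_j$. Then
\begin{equation}\label{Jstar}
J^*\lambda=X(\Omega+\Gamma)+A^{-1/2}\Lambda X=(B_jX_j+X_j\Gamma_j)_j,\quad
B_j=\kappa^{-1}\sum_i\omega_{ij}P_i+A^{-1/2}\Lambda.
\end{equation}
Everything is equivariant under the \emph{symmetries} of $\cM$: rotations of $\RR^M$, orthogonal changes of basis in each block, and permutations of the blocks.

\subsection{The Jacobian at a Random Point}

Throughout this subsection $X=X^0$. We show that $J^*$ is bounded above and below. By (F1) and a net argument, outside an event of negligible probability,
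\begin{equation}\label{blocks}
\|X_i^TX_j-\delta_{ij}I\|\le C\sqrt\alpha\qquad\text{for all }i,j.
\end{equation}

\textbf{Case I.} Put $S=XX^T$, $\bar P_i=P_i-\alpha I$, and $P_j^\perp=I-P_j$. We estimate the three terms in the expansion of $\sum_j|P_j^\perp B_jX_j|^2$.

\emph{The $\Lambda$ term.} By \eqref{MP}, $\EE\|S-AI\|\le C\EE\|S\|^{1/2}$, and so
\begin{equation}\label{S0}
\EE\|S-AI\|\le C\sqrt A.
\end{equation}
By (F1), $\|S\|\le2A$ outside an event of negligible probability. Now apply \eqref{MP} to $\sum_jP_j\otimes P_j$. Up to transposition and exchange of factors, the derivative consists of sums $\sum_jG_jP_j\otimes P_j$, where $G_j$ is $M\times M$ with $N(0,1/M)$ entries. By (F2) we may replace $G_jP_j$ by $G_j$, and (F4) bounds the result by $C\|S\|^{1/2}$. So $\sum_jP_j^\perp\otimes P_j$ is within $C\sqrt A$ of its mean in expectation.

For a random orthonormal pair $u,w$ and traceless symmetric $\Lambda$,
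\begin{equation}\label{pair}
\EE(u^T\Lambda w)^2=\frac{|\Lambda|^2}{(M-1)(M+2)}.
\end{equation}
Therefore, uniformly in $\Lambda$,
\begin{equation}\label{LL}
A^{-1}\sum_j|P_j^\perp\Lambda X_j|^2=(1-\alpha+o_P(1))|\Lambda|^2.
\end{equation}

\emph{The $\omega$ term.} Condition on $X_j$. For $i\ne j$, let $b_i$ be $\bar P_i$, $\bar P_iX_j$, or $P_j^\perp\bar P_iX_j$. In the three cases $r^2=\EE|b_i|^2$ equals $(1-\alpha)m$, $(1-\alpha)\kappa^2$, and $((1-\alpha)^2+o(1))\kappa^2$. The ambient dimension $D$ is $M^2$, $mM$, and $mM$. So $r^2$ is of order $Dm/M^2$, and $N/D\to0$.

Let $G$ be a standard Gaussian $M\times m$ matrix with range $\cW_i$. For traceless symmetric $B$ we have $\tr(P_iB)=M^{-1}\EE[\tr G^TBG\mid P_i]$. Its $\psi_1$ norm is thus at most $C\sqrt m|B|/M$, which is the hypothesis of (F5). By (F1), all $|b_i|$ equal $(1+o(1))r$ outside an event of negligible probability.

Except with probability $CNe^{-c\sqrt N}$ plus a negligible term, (F5) now gives $|\sum_iv_ib_i|=(1+o(1))r|v|$ for all $j$ and $v$. In particular,
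\begin{equation}\label{ww}
\kappa^{-2}\sum_j\Big|P_j^\perp\sum_i\omega_{ij}P_iX_j\Big|^2=((1-\alpha)^2+o_P(1))|\omega|^2
\end{equation}
uniformly in $\omega$. Let $\beta$ be the least constant such that, for all $j$ and $v$,
\begin{equation}\label{beta}
\Big|\sum_{i\ne j}v_i\bar P_i\Big|\le\beta\sqrt m\,|v|,\qquad\Big|\sum_{i\ne j}v_i\bar P_iX_j\Big|\le\beta\kappa|v|.
\end{equation}
Where (F5) fails, the Cauchy--Schwarz inequality loses only a factor $\sqrt N$. Hence $\EE\beta\le C$.

\emph{The cross term.} It equals $2\kappa^{-1}A^{-1/2}\langle\Lambda,\mathcal C\omega\rangle$, where $\mathcal C\omega=\sum_{i,j}\omega_{ij}P_j^\perp\bar P_iP_j$. By Schur's lemma, averaging $P_j^\perp\bar P_iP_j$ over $X_j$ gives $\gamma\bar P_i$ for a fixed scalar $\gamma$. We may subtract this mean, as $\omega$ has zero row sums.

The resulting sum is four times the average, over all subsets $K$ of indices, of the same sum restricted to $i\notin K$ and $j\in K$. Fix $K$, and apply \eqref{MP} to the blocks in $K$. Up to transposition, the derivative consists of two Gaussian operators
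\[
\mathcal D\omega=\sum_{i\notin K,\,j\in K}\omega_{ij}\dot P_j\bar P_iR_j,\qquad\dot P_j=\frac{g_jX_j^T+X_jg_j^T}{\sqrt M},
\]
with $R_j=P_j$ or $R_j=P_j^\perp$. We compute the parameters in (F3).

For symmetric $B$ we have $\EE|\dot P_jB|^2\le2|BX_j|^2+2\alpha|B|^2$. So \eqref{beta} gives $\sigma_1\le C\beta\kappa$. Next, $\sum_i\bar P_i^2\le CAI$, and \eqref{blocks} gives $\sum_{i\ne j}\bar P_iP_j\bar P_i\le C\alpha AI$. Consequently,
\[
\EE|\mathcal D^*\Lambda|^2\le\frac2M\sum_{i,j}\big(|\Lambda R_j\bar P_iX_j|^2+|X_j^T\Lambda R_j\bar P_i|^2\big)\le\frac{CA^2}{M}|\Lambda|^2.
\]
Finally, $\sigma_3^2\le CA/M$. Altogether,
\[
\frac{\EE\|\mathcal C\|}{\kappa\sqrt A}\le C\Big(A^{-1/2}+\epsilon+\frac{(\log M)^{3/2}}{m}\Big)\to0.
\]
Together with \eqref{LL} and \eqref{ww}, this shows that $|J^*\lambda|\ge c(|\omega|+|\Lambda|)$ with probability tending to one. By \eqref{beta} and $\|S\|\le2A$, also $|J^*\lambda-X\Gamma|\le C(|\omega|+|\Lambda|)$. Since $|X\Gamma|=|\Gamma|$, both desired bounds follow.

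\textbf{Case II.} Here $\Pi=X^TX/A$ is a uniformly random projection of rank $M$ on $\RR^n$. The ratio $\rho=1/A\le1/2$ is bounded below, and $\alpha$ is of order $1/N$. Put $Z=\Omega+\Gamma$ and $U_{ij}=\kappa^{-1}A\Pi_{ij}$, so that $\Omega_{ij}=\omega_{ij}U_{ij}$. By (F1) and \eqref{blocks}, outside an event of negligible probability,
\[
|U_{ij}|^2=1-\rho+o(1),\quad\|U_{ij}\|^2\le C/m\quad(i\ne j),\qquad\|\Pi_{ij}-\rho\delta_{ij}I\|\le CN^{-1/2}.
\]
Since $|J^*\lambda|\ge|J^*\lambda\,\Pi^\perp|=\sqrt A\,|\Pi Z\Pi^\perp|$, we study the bilinear form $\mathcal G=\tr(Z\Pi Z'\Pi^\perp)$ in the variables $(\omega,\Gamma)$ and $(\omega',\Gamma')$.

\emph{The mean.} By symmetry, $\EE\mathcal G$ has no $\omega\Gamma$ term and is a scalar on $\cV$. On $\Gamma$ it is $(\rho(1-\rho)+o(1))|\Gamma|^2$, by \eqref{pair} in dimension $n$. To find the scalar, take $\omega$ with alternating signs on a $4$-cycle. Only a principal submatrix of $\Pi$ on four blocks is involved, and it equals $\rho I+o(1)$. The scalar is therefore $\rho(1-\rho)^2+o(1)$.

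\emph{The fluctuation.} Apply Lemma \ref{lem:MP}(a) with $\xi=\Pi$. Let $G$ be $n\times n$ with $N(0,1/n)$ entries, and let $R$ stand for $\Pi$ or $\Pi^\perp$. Up to exchange of the two variables, the derivative has terms of two types:
\[
\text{(i)}\ \ \kappa^{-1}A\sum_{i\ne j}\omega_{ij}\tr\big(G_{ij}(RZ'R^\perp)_{ji}\big),\qquad\text{(ii)}\ \ \tr(ZGZ'R).
\]
For upper bounds we may drop the symmetry, trace and row-sum conditions on the variables. Let $Z_e$ be the matrices $Z$ belonging to the coordinate vectors. They are orthogonal and have bounded Frobenius norms.

In (i), the rows $(i,j)$ are independent, and $\kappa^{-1}A/\sqrt n\le C/m$. Moreover, for $i\ne j$,
\[
\sum_e|(RZ_eR^\perp)_{ji}|^2\le C\sum_{k,l}\|R_{jk}\|^2\|R^\perp_{li}\|^2+\sum_k|R_{jk}|^2|R^\perp_{ki}|^2\le C\Big(1+\frac{m^2}{N}\Big).
\]
So $\sigma_1+\sigma_2\le C(m^{-1}+N^{-1/2})$ and $\sigma_3\le C/m$.

For (ii), the sums $\sum Z_e^TZ_e$ and $\sum Z_eZ_e^T$ are at most $(CN/m)I$ over the $\omega$ coordinates. They equal $mI$ over the $\Gamma$ coordinates. As $\EE\tr(ZGZ'R)^2=|Z'RZ|^2/n$, we again have $\sigma_1+\sigma_2\le C(m^{-1}+N^{-1/2})$. If one of the two variables is restricted to the $\omega$ coordinates, then $\sigma_3^2\le(C/n)(N/m)=C/m^2$.

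Thus (F3) makes all these operators $o(1)$ in expectation. What remains is the $\Gamma\Gamma'$ block of (ii). It is the operator $\sum_{i,j}G_{ij}\otimes(e_ie_j^T\otimes R_{ij})$. Since $\sum_jR_{ij}R_{ji}=R_{ii}\le I$, (F4) bounds it by $C\sqrt{m/n}=CN^{-1/2}$.

It follows that $|J^*\lambda|\ge c(|\omega|+|\Gamma|)$ with probability tending to one. Also $|XZ|\le C(|\omega|+|\Gamma|)$ and $|A^{-1/2}\Lambda X|=|\Lambda|$. Both cases are now complete.

\begin{proposition}\label{prop:J0}
There are $c_0,C_0>0$ such that, with probability tending to one, $c_0|\lambda|\le|J(X^0)^*\lambda|\le C_0|\lambda|$ for all $\lambda\in\mathcal H$.
\end{proposition}

\subsection{A Newton Flow}

For $\mu\in[0,1]$, consider on $0\le t\le1$ the equation
\begin{equation}\label{flow}
\dot X=V:=J^*\lambda,\qquad\lambda=-\mu(JJ^*)^{-1}F(X^0),\qquad X(0)=X^0.
\end{equation}
Along a solution,
\begin{equation}\label{decay}
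F(X(t))=(1-\mu t)F(X^0).
\end{equation}
In particular $X(t)\in\cM$, and so $|X(t)|^2=n$. It suffices to find one $X^0$ for which the solution with $\mu=1$ exists up to time one.

Let $H$ be the operator $(Y_i)_i\mapsto(\kappa^{-1}\sum_i\omega_{ij}X_iY_i^TX_j)_j$, and put
\[
h=\max_j\Big\|\kappa^{-1}\sum_i\omega_{ij}P_i\Big\|+\|\Omega\|+\|H\|+A^{-1/2}\|\Lambda\|+\|\Gamma\|.
\]
By \eqref{Jstar}, the derivative of $J^*\lambda$ in $X$, with $\lambda$ fixed, has norm at most $h$. Also,
\begin{equation}\label{Vh}
\|V_j\|\le h\|X_j\|,\qquad\|V\|\le h\|X\|,\qquad|V|\le h|X|.
\end{equation}
Let $s=\lceil\epsilon/\alpha\rceil$, so that $2s<N$ eventually. Write $Y_K$ for the submatrix of $Y$ formed by the blocks in $K$. Let $\mathcal B=\{v\in\RR^N:\sum v_i=0,\ |v|\le1\}$ and $T_v(Y,Z)=\sum_iv_iY_iZ_i^T$. Define
\begin{gather*}
\theta_1=\frac12\max_{\#K\le2s}(\|X_K\|+\|V_K\|),\qquad
\theta_2=\sup_{v\in\mathcal B}\frac{|T_v(X,X)|+|T_v(V,X)|}{25\sqrt m},\\
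\theta(t)=\max\Big\{\frac{c_0}{\sigma_{\min}(J^*)},\ \frac{\|J\|}{C_0},\ \|\dot J\|,\ h,\ \frac{\|\omega\|}{\sqrt m},\ \frac{\|X\|}{\sqrt A},\ \theta_1,\ \theta_2\Big\}.
\end{gather*}
Put $\Theta=\sup_t\theta(t)$, with $\Theta=\infty$ if \eqref{flow} has no solution on $[0,1]$. A bound on $\Theta$ confines the solution to a compact set on which $J$ is onto. Hence $\min(\Theta,4)$ is continuous in $(\mu,X^0)$. It is also invariant under the symmetries.

We now differentiate on the open set $\{\Theta<4\}$, where $\|X_i\|,\|V_i\|\le8$. A prime denotes the derivative along a unit tangent vector at $X^0$. We have $|V'-J^*\lambda'|\le h|X'|$. Differentiating \eqref{decay} in $X^0$ and in $t$ gives
\[
JV'=-\mu J(X^0)X'(0)-\dot JX'.
\]
Therefore $|\lambda'|+|V'|\le C(1+|X'|)$. By Gronwall's inequality,
\begin{equation}\label{lip}
|X'|+|V'|+|\lambda'|\le L
\end{equation}
for a constant $L$ depending only on $c_0$ and $C_0$.

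Next we show that $\theta(t)$ has local Lipschitz constant at most $C\sqrt{M/m}=C\sqrt m/\kappa$. For $v\in\mathcal B$, the matrices $T_v(X,X)$ and $T_v(V,X)$ have Frobenius norm at most $C\sqrt m$, and their derivatives have norm at most $C$. The columns of $\omega$ and $\omega'$ have zero sum. So the product rule bounds $\|J'\|$ and $\|\dot J'\|$ by $C\sqrt m/\kappa$. As $\|\omega\|\le4\sqrt m$, the same bound holds for the first term of $h$.

Both $\Omega$ and $H$ are products of $\kappa^{-1}\omega\otimes I$ with two bounded block-diagonal factors that are linear in $X$. Their derivatives are thus at most $C\kappa^{-1}(|\omega'|+\|\omega\||X'|)\le C\sqrt m/\kappa$. The remaining quantities have bounded derivatives.

It follows that $\min(\Theta,4)$ is $C\sqrt{M/m}$-Lipschitz on all of $\cM$. Put $\varphi(\mu)=\EE\min(\Theta,4)$. Then (F1) yields the next statement.

\begin{lemma}\label{lem:conc}
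If $\varphi(\mu)\le2$, then $\PP(\Theta\ge3)\le2e^{-cm}$.
\end{lemma}

\subsection{Estimates along the Flow}

Assume that $\varphi(\mu)\le2$, and fix $t$. We show that $\theta(t)\le1+o_P(1)$. All estimates are uniform in $\mu$ and $t$.

Multiply $X,V,\lambda$ by $\chi=\min\{1,(4-\Theta)_+\}$, keeping their names, and set $h=0$ where $\chi=0$. This changes nothing outside an event of negligible probability. By \eqref{lip}, the new maps are $L$-regular and equivariant. They satisfy \eqref{Vh} and $\|X\|\le4\sqrt A$, $\|X_K\|,\|V_K\|\le8$ for $\#K\le2s$, everywhere on $\cM$.

\emph{Step 1: the cubic terms of $h$.} Each of the first three terms of $h$ is the norm of $f(\omega,X,X)$ for a trilinear map $f$. Apply Lemma \ref{lem:MP}(a) three times, holding fixed the Gaussian vectors already introduced; such an iteration is used in \cite{AW}.

All means that arise are zero. Terms odd in $X$ vanish by symmetry, and $\EE\omega=0$. In $\Omega$ and $H$, terms quadratic in $X$ pair $X_i$ with $X_j$ for $i\ne j$, and a sign change of $X_i$ shows that their means vanish. The mean of $\sum_i\omega_{ij}P_i$ is a multiple of $I$ with trace $\sum_i\EE\,\omega_{ij}|X_i|^2$. If $\omega$ has been replaced by a fixed element of $\cV$, this is zero by the row sums. Otherwise it is zero because $\EE\,\omega|X_i|^2\in\cV$ is fixed by the stabilizer of $i$.

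By (F2), it therefore suffices to bound
\[
\max_j\Big\|\sum_iw_{ij}Y_iZ_i^T\Big\|,\qquad\big\|(w_{ij}Y_i^TZ_j)_{i,j}\big\|,\qquad\Big\|(y_i)_i\mapsto\Big(\sum_iw_{ij}Y_iy_i^TZ_j\Big)_j\Big\|
\]
in expectation. Here all entries are independent, with $w_{ij}\sim N(0,m^{-2})$ and $N(0,1/M)$ entries in $Y$ and $Z$.

Let $q=\max_j\|\sum_iw_{ij}^2Z_iZ_i^T\|^{1/2}$. Given $w$, Chevet's inequality and Gaussian concentration bound its mean by $C(\sqrt\alpha\max_j|w_{\cdot j}|+\max_{i,j}|w_{ij}|)$. Hence $\EE q\le C(\epsilon+\sqrt{\log N}/m)\to0$.

Given $w$ and $Z$, each sum in the first quantity is an $M\times M$ matrix with $N(0,1/M)$ entries times a matrix of norm at most $q$. So the first quantity has mean at most $C\EE q$.

For the second, condition on $Y,Z$ and use (F3). The parameters $\sigma_1,\sigma_2$ have mean at most $C\sqrt A/m=C\epsilon$, and $\sigma_3=\max_{i,j}|Y_i^TZ_j|/m$ has mean at most $C/\sqrt M$.

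The third operator is $\sum_iY_i\otimes a_i$ with $a_i=\sum_jw_{ij}e_je_i^T\otimes Z_j^T$. We have $\|\sum a_ia_i^T\|^{1/2}\le\|w\|\max_j\|Z_j\|$, whose mean is at most $C\sqrt N/m$. Also, $\|\sum a_i^Ta_i\|^{1/2}$ is distributed as $q$. By (F4), the mean norm is at most $C(\epsilon+\EE q)$.

Thus all three cubic terms are $o_P(1)$.

\emph{Step 2: the multipliers.} By Lemma \ref{lem:MP}(a), $\EE\|\omega\|\le C\sqrt{N/M}=o(\sqrt m)$.

In Case I, $\EE\Lambda=0$ and $\EE\|\Lambda\|\le C$, so $A^{-1/2}\|\Lambda\|=o_P(1)$. The matrix $X_j^TV_j$ is symmetric by \eqref{Jstar}, and antisymmetric because the flow stays in $\cM$. Hence it vanishes, and $\Gamma_j=-X_j^TB_jX_j$ is $o_P(1)$ uniformly in $j$.

In Case II, $\EE\Gamma=0$ and $\EE\|\Gamma\|\le C\sqrt\alpha\to0$. Now $VX^T$ vanishes for the same reason, which gives $A^{-1/2}\|\Lambda\|\le\|\Omega\|+\|\Gamma\|$.

In both cases $h=o_P(1)$. As $h\le4$, we get $\EE h^2\to0$.

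\emph{Step 3: $\|X\|$, $\theta_1$ and $\theta_2$.} By \eqref{decay}, $XX^T-AI$ is $1-\mu t$ times its initial value. So $\|X\|\le(1+o_P(1))\sqrt A$, by \eqref{S0} in Case I and trivially in Case II.

For $Y=X$ or $Y=V$, symmetry gives $\EE Y^TY=a_Y^2I$, with $a_X\le1$ and $a_V\to0$. Apply Lemma \ref{lem:MP}(b) to $|Y_Ky|$, with $y$ in a $\frac14$-net of the unit sphere and $\#K=2s$. This gives
\[
\EE\max_K\|Y_K\|\le\tfrac43a_Y+C\sqrt{sm/M}+o(1).
\]
The same lemma shows that the maximum over the net is at most $a_Y+o_P(1)$ if $sm/M\to0$. That condition holds in Case II, and whenever $s\ge2$. In the remaining situation, $\|X_K\|\le\sqrt2$ and $\|V_K\|\le\sqrt2h$. Thus $\max_K\|V_K\|=o_P(1)$ and $\theta_1\le1+o_P(1)$.

We shall twice use that exchangeable random vectors $b_i$ satisfy
\begin{equation}\label{exch}
\EE\Big|\sum_iv_ib_i\Big|^2=|v|^2\big(\EE|b_1|^2-\EE\langle b_1,b_2\rangle\big)\le2\EE|b_1|^2\qquad(v\in\mathcal B).
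\end{equation}
It gives $\EE|T_v(Y,X)|\le8\sqrt{2m}\,a_Y$. Over a $\frac12$-net of $\mathcal B$ with at most $5^N$ points, Lemma \ref{lem:MP}(b) bounds the deviations by $C\sqrt{N/M}=o(\sqrt m)$. Since $16\sqrt2<25$, we obtain $\theta_2\le1+o_P(1)$.

\emph{Step 4: the drift of the Jacobian.} We prove that $\|\dot J\|=o_P(1)$. By \eqref{Jstar} and \eqref{Vh}, the $\Lambda$ and $\Gamma$ parts of $\dot J^*$ have norm at most $Ch$. For the $\omega$ part it suffices to show that
\begin{equation}\label{goal}
\max_j\ \sup_{v\in\mathcal B,\ v_j=0}|T_v(Y,Z)W_j|=o_P(\kappa)
\end{equation}
whenever one of $Y,Z,W$ is $V$ and the other two are $X$.

We have $\sum_{i,j}|Z_i^TW_j|^2=|Z^TW|^2\le16An$, with an extra factor $h^2$ if $Z$ or $W$ is $V$. Since $An/N^2=\kappa^2$, symmetry and \eqref{Vh} give, for $i\ne j$,
\begin{equation}\label{second}
\EE|Y_iZ_i^TW_j|^2=o(\kappa^2),\qquad\EE|Z_i^TW_j|^2\le C\kappa^2.
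\end{equation}
The last bound improves to $o(\kappa^2)$ if $Y=X$.

Given $v$, choose disjoint sets $K,K'$ of size $s$ that avoid $j$, with $K$ holding the largest $|v_i|$. Put $v^{(1)}=v1_K-s^{-1}(\sum_Kv_i)1_{K'}$. Then $|v^{(1)}|\le\sqrt2$ and $v-v^{(1)}\in2\mathcal K_j$, where
\[
\mathcal K_j=\{v\in\mathcal B:v_j=0,\ \max_i|v_i|\le\tau\},\qquad\tau=s^{-1/2}\le\sqrt{\alpha/\epsilon}.
\]
The contribution of $v^{(1)}$ is at most $\sqrt2\max_{\#K\le2s}\|Y_K\|\max_{i\ne j}|Z_i^TW_j|$. By Lemma \ref{lem:MP}(b), the last maximum exceeds the mean of one term by at most $C\sqrt{\log N/M}=o(\kappa)$ in expectation. By \eqref{second} and Step 3, this contribution is $o_P(\kappa)$.

Now let $v\in\mathcal K_j$ and $T=T_v(Y,Z)$. The vector $(sv_i^2)_i$ is a convex combination of indicators of sets of size at most $s$. So $\|\sum_iv_i^2Z_iZ_i^T\|\le64\tau^2$, and likewise for $Y$. Hence $T$ is $C\tau$-regular. As $\EE T=0$, Lemma \ref{lem:MP}(a) gives $\EE\|T\|\le C_1\tau$.

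Let $\hat T$ be obtained by truncating the singular values of $T$ at $2C_1\tau$. This is the nearest-point projection onto a convex set, so it is $1$-Lipschitz in the Frobenius norm. Both $|T-\hat T|$ and $|\hat TW_j|$ are therefore $C\tau$-regular.

The first of these vanishes with probability at least $1/2$. Its mean is then at most twice its mean deviation, which is at most $C\tau/\sqrt M$. For the second, $|\hat TW_j|\le|TW_j|$, so its mean is $o(\kappa)$ by \eqref{exch} and \eqref{second}.

Take a $\frac12$-net of each $\mathcal K_j$, in the norm whose unit ball is $\mathcal K_j$. These nets have at most $N5^N$ points in total. By Lemma \ref{lem:MP}(b), the largest deviation of the two functions over these points has mean at most
\[
C\tau\sqrt{N/M}\le C\sqrt{\alpha/\epsilon}\;\epsilon\sqrt m=C\sqrt\epsilon\,\kappa.
\]
Since $|TW_j|\le|\hat TW_j|+8|T-\hat T|$, we get $|TW_j|=o_P(\kappa)$ uniformly on the nets. It is a seminorm in $v$, so the same holds uniformly on the sets $\mathcal K_j$. This proves \eqref{goal}.

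Finally, $\|\dot J\|\le4$ where $\chi>0$. Integrating in time gives $\|J(X(t))-J(X^0)\|=o_P(1)$. Proposition \ref{prop:J0} now bounds the first two entries of $\theta(t)$.

\begin{proposition}\label{prop:boot}
If $\varphi(\mu)\le2$, then $\EE\chi\theta(t)\le1+o(1)$, uniformly in $\mu$ and $t$.
\end{proposition}

\subsection{Completion of the Flow}

Suppose that $\varphi(\mu)\le2$. On $\{\Theta<4\}$, the quantities $X,V,\lambda$ and their time derivatives are polynomial. So $\theta$ has a polynomial Lipschitz constant in $t$, and $\Theta$ is within $o(1)$ of the maximum of $\theta$ over a fixed grid of polynomial size. The functions $\chi\theta(t)$ are $C\sqrt{M/m}$-regular. Lemma \ref{lem:MP}(b) and Proposition \ref{prop:boot} give
\[
\varphi(\mu)\le1+o(1)+C\sqrt{\log M/m}=1+o(1).
\]
Far enough along the sequence, then, $\varphi$ takes no value in $(3/2,2]$.

For $\mu=0$ we have $\lambda=0$, $V=0$ and $X=X^0$ wherever $J(X^0)$ is onto. Step 3 applies directly to the $1$-regular map $X^0$. Indeed, its blocks are uniformly bounded, and by \eqref{blocks} they have norm at most $2$ outside an event of negligible probability. With Proposition \ref{prop:J0} this gives $\varphi(0)\le1+o(1)$.

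Since $\varphi$ is continuous, $\varphi(1)\le3/2$. Some $X^0$ therefore has $\Theta<4$ for $\mu=1$, and \eqref{decay} gives $F(X(1))=0$.

\begin{theorem}\label{thm:grow}
Along any sequence satisfying \eqref{seq}, with $A$ bounded or $A\to\infty$, an ECTFF$(M,N,m)$ exists for all but finitely many terms.
\end{theorem}

\section{Optimal Packings and Maximal Robustness}\label{sec:main}

Suppose that for every positive integer $C$ some triple satisfying \eqref{range} admits no ECTFF. These triples form a sequence with $m\to\infty$. If $N$ is constant along a subsequence, Theorem \ref{thm:fixed} is contradicted. Otherwise \eqref{seq} holds, and a subsequence with $A$ bounded or $A\to\infty$ contradicts Theorem \ref{thm:grow}. Combining this with \eqref{simplex} and Theorem \ref{thm:mse} gives the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold whenever
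\[
N\ge5,\qquad C(\log N)^{3/2}\le m\le M/2,\qquad2M/m\le N\le mM/C.
\]
\begin{enumerate}
\item An ECTFF$(M,N,m)$ exists. In particular, optimal packings of $N$ subspaces of dimension $m$ in $\RR^M$ attain the simplex bound.
\item For every signal-to-noise ratio and every $2\le k\le N-2$, the least worst-case MSE under $k$ erasures, over all families of $N$ subspaces of dimension at most $m$, is $\mathcal E_k$ from \eqref{Ek}. It is attained exactly by the ECTFFs.
\end{enumerate}
\end{theorem}

For example, let $M$ be large and $m=\lfloor M/2\rfloor$. Then every $N$ from $5$ to a constant multiple of $M^2$ occurs. No ECTFF has $N>M(M+1)/2$, because its projections are linearly independent. The upper limit on $N$ is thus optimal up to a constant, and the same is true whenever $m$ is proportional to $M$.

The theorem extends beyond minimal triples. The spatial complement $m\mapsto M-m$ and the Naimark complement $M\mapsto Nm-M$ preserve both $\Delta$ and the existence of a real ECTFF \cite{FMW}. If $\Delta>0$, then $m<M<Nm$, so both are defined. One of them decreases $M+m$ unless the triple is minimal, so every triple with $\Delta>0$ reduces to a minimal one.

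For a minimal triple with $N\ge5$ we have $\Delta=NmM(1-\alpha-1/A)$ and $\alpha+1/A\le1/2+2/N$. Hence
\[
NmM/10\le\Delta\le\min\{NmM,\ N^2m^2/4\}.
\]
The upper bounds show that \eqref{range} holds once $\Delta$ is a large multiple of $N^2(\log N)^3$. For fixed $N$, the lower bound shows that only finitely many minimal triples fail this condition.

\begin{corollary}
There is an absolute constant $C'$ such that, for $N\ge5$ and $0<m<M$, an ECTFF$(M,N,m)$ exists whenever
\[
Nm(M-m)-M^2\ge C'N^2(\log N)^3.
\]
For each $N$, this covers all but finitely many Naimark--spatial orbits with $\Delta>0$.
\end{corollary}

\section{Conclusions}\label{sec:concl}

We showed that equi-distance tight fusion frames, when they exist, are the only minimizers of the worst-case MSE under $2\le k\le N-2$ erasures, with no tightness assumption on the competitors. We also showed that they exist throughout the range \eqref{range}, in which $N$ reaches a constant fraction of the dimension of the Grassmannian.

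The parameter count of \cite{CKM16} suggests that, apart from exceptional cases, $\Delta\ge(\frac12+o(1))N^2$ should suffice. We have not proved this, and two gaps remain. First, our constant $C$ is not explicit, and our estimates cannot give the sharp value. Second, the condition $m\ge C(\log N)^{3/2}$ excludes subspaces of bounded dimension, for which individual chordal distances of a random starting point are no longer uniformly concentrated.

\end{document}
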